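# One octahedron each way: a direct proof of Tattar's theorem on right triangulated and extriangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tattar proved that the right triangulated categories whose shift is a right semi-equivalence are the extriangulated categories in which every morphism $A\to0$ is an inflation. We give a short proof from the axioms, applying the octahedral axiom to a single configuration in each direction. The proof needs no relative homological algebra, quotient categories, stabilisation or long exact sequences. We also show that the word "natural" in Tattar's statement cannot be dropped.

## 1. Introduction

All categories and endofunctors are additive. Idempotent completeness is not assumed. The axioms are recalled in §2. For an endofunctor $\Sigma$ of $\mathcal C$, put $\mathbb E_\Sigma(C,A)=\mathcal C(C,\Sigma A)$.

Following [T, Definition 3.9], a right triangulation *induces* an extriangulated structure if for each right triangle $T=(x,y,z)$ there is an extriangle $(x,y,\delta_T)$. We say that it does so *naturally* if the $\delta_T$ can be chosen so that every morphism of right triangles is a morphism of the corresponding extriangles.

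The main theorem of [T] has the following two parts.

**Theorem A** ([T, Theorems 1.2 and 3.12]). *For an extriangulated category $(\mathcal C,\mathbb E,\mathfrak s)$, the following are equivalent.*

- (a) *$\mathbb E\cong\mathbb E_\Sigma$ for a fully faithful endofunctor $\Sigma$ whose essential image is closed under extensions.*
- (b) *Every morphism $A\to0$ is an inflation. Equivalently, there are enough injectives and every injective is zero.*
- (c) *Some right triangulation of $\mathcal C$ induces $(\mathbb E,\mathfrak s)$.*
- (d) *There is an isomorphism $\mathbb E\cong\mathbb E_\Sigma$ under which the extriangles form a right triangulation, and its shift $\Sigma$ is a right semi-equivalence.*

**Theorem B** ([T, Theorem 1.1]). *For a right triangulated category $(\mathcal C,\Sigma,\Delta)$, the following are equivalent.*

- (i) *$\Sigma$ is a right semi-equivalence.*
- (ii) *$\Delta$ is the class of extriangles of an extriangulated structure with bifunctor $\mathbb E_\Sigma$.*
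- (iii) *$\Delta$ naturally induces some extriangulated structure.*

Tattar's Theorem 1.1 says "natural", but its restatement as Corollary 3.13 puts no condition on the $\delta_T$. Read that way, (iii)⇒(i) is false. In §7 we give a counterexample and prove what remains true. The later results of [T], on aisles and co-aisles, are not treated here.

### Previous proofs

For an autoequivalence $\Sigma$, the comparison is due to Nakaoka and Palu [NP, Proposition 3.22]. Msapato [M] characterised that case by condition (b) together with its dual.

In the general case, Tattar proceeds as follows.

1. He constructs relative extriangulated structures, using results of [HLN] and [LN].
2. He puts a right triangulation on ideal quotients $\mathcal C/\mathcal D$, referring for the proof to the arguments of [ABM] and [BM].
3. He compares this with the extriangulated structure on the quotient, and then takes $\mathcal D=0$.
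4. In the other direction, a category with right semi-equivalence is embedded as an extension-closed subcategory of its triangulated stabilisation, where [NP] applies.

He and Zhou [HZ] extend the theorem to $n$-exangulated categories, again through quotients. I know of no earlier proof that avoids these constructions.

### What is new

The proof in §§3–6 removes all four steps and quotes no result. It rests on two observations.

- One application of (ET4), to the graph of a morphism $f$, produces both a triangle on $f$ and its rotation, with the correct sign.
- Conversely, when $\Sigma$ is fully faithful, so is rotation. The missing extriangulated axioms can then be obtained by rotating inside $\mathcal C$, with no need to invert $\Sigma$.

One short lemma serves both directions. The counterexample in §7 also appears to be new.

Several small steps are known, and are reproved here. Lemma 1 is a common form of parts of [NP, Corollary 3.6] and [ABM, Corollary 1.5], proved by a familiar square-zero argument. The construction of $\Sigma$ is that of [M]. Applying (ET4) to a split inflation is a device from the proof of [NP, Proposition 3.15]. Steps 1–3 of §5 are standard rotation arguments; compare [ABM, §1]. The proof of (a)⇒(b) follows [T] and [NP, Lemma 3.21].

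## 2. The two sets of axioms in one notation

Let $\mathbb E\colon\mathcal C^{\rm op}\times\mathcal C\to\mathsf{Ab}$ be biadditive. A *sequence* $T=(x,y,\delta)$ consists of maps $A\xrightarrow{x}B\xrightarrow{y}C$ and an element $\delta\in\mathbb E(C,A)$. As usual, the objects $A$ and $C$ are part of the datum $\delta$. A *morphism* $(a,b,c)\colon T\to T'$ is a triple of maps with
$$
(1)\ \ bx=x'a,\qquad (2)\ \ cy=y'b,\qquad (3)\ \ a_*\delta=c^*\delta'.
$$
Sequences form an additive category with termwise direct sums. Put
$$
I_X=(0\to X\xrightarrow{1}X,\ 0),\qquad J_X=(X\xrightarrow{1}X\to0,\ 0).
$$

Let $\Delta$ be a class of sequences. For $i=1,2,3$, consider the filling condition:

**(F$i$)** For $T,T'\in\Delta$, any two maps satisfying equation $(i)$ extend to a morphism $T\to T'$.

An *octahedron* on three members $(f,f',\delta)$, $(g,g',\delta')$, $(gf,h,\delta'')$ of $\Delta$ is a member $(d,e,f'_*\delta')$ of $\Delta$ such that
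$$
df'=hg,\qquad eh=g',\qquad d^*\delta''=\delta,\qquad e^*\delta'=f_*\delta''. \tag{O}
$$

**Extriangulated categories** [NP]. We record the realisation $\mathfrak s$ by its class $\Delta$ of extriangles. The axioms then read as follows.

- **(E1)** For each $\delta$, the members of $\Delta$ ending in $\delta$ form exactly one equivalence class of sequences under isomorphisms $(1,b,1)$.
- **(E2)** $\Delta$ contains all $I_X$ and $J_X$ and is closed under finite direct sums.
- **(E3)** (F1), (F2) and (F3) hold.
- **(E4)** For $(f,f',\delta),(g,g',\delta')\in\Delta$ with $gf$ defined, there are a member $(gf,h,\delta'')$ and an octahedron on the three.
- **(E4$^{\rm op}$)** For $(k,u,\delta),(l,v,\varepsilon)\in\Delta$ with $vu$ defined, there are members $(d,e,l^*\delta)$ and $(h,vu,\eta)$ with
$$
v^*\eta=d_*\delta,\qquad hd=k,\qquad e_*\eta=\varepsilon,\qquad uh=le.
$$

Here (E1), (E2) and (F3) say that $\mathfrak s$ is an additive realisation; the split sequence is $J_A\oplus I_C$. Conditions (F1), (F2), (E4), (E4$^{\rm op}$) are (ET3), (ET3)$^{\rm op}$, (ET4), (ET4)$^{\rm op}$, respectively.

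An *inflation* is the first map of an extriangle. An object $Q$ is *injective* if $\mathbb E(-,Q)=0$. There are *enough injectives* if every object has an inflation to an injective.

**Right triangulated categories** [KV, ABM]. Take $\mathbb E=\mathbb E_\Sigma$, so that $a_*z=(\Sigma a)z$ and $c^*z=zc$. Define rotation by
$$
\rho(x,y,z)=(y,z,-\Sigma x).
$$
A class $\Delta$ is a *right triangulation* if the following hold.

- **(R1)** $\Delta$ is closed under isomorphisms and contains all $I_X$, and every map is the first map of a member of $\Delta$.
- **(R2)** $\rho\Delta\subseteq\Delta$.
- **(R3)** (F1) holds.
- **(R4)** Any three members with first maps $f$, $g$, $gf$ admit an octahedron.

The shift $\Sigma$ is a *right semi-equivalence* if it is fully faithful and its essential image is closed under extensions. In both settings, closure under extensions means that if the objects $A$ and $C$ of a member of $\Delta$ lie in the subcategory, then so does $B$.

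## 3. A lemma for both directions

**Lemma 1.** *Suppose that $\Delta$ contains all $I_X$ and satisfies* (F1) *and* (F3)*. Let $T=(x,y,\delta)$ and $T'$ be members.*

1. *If $nx=0$, then $n=ty$ for some $t$. If $n^*\delta=0$, then $n=yt$ for some $t$.*
2. *A morphism $(a,b,c)\colon T\to T'$ is invertible if $a$ and one of $b,c$ are invertible.*
3. *Members with the same first map are isomorphic by some $(1,1,c)$. Members with the same last entry are isomorphic by some $(1,b,1)$.*

*Proof.* For part 1, extend the pair $(0,n)$ to a morphism $T\to I_X$ by (F1), or to a morphism $I_X\to T$ by (F3), respectively.

For part 2, extend the two given inverses to a morphism $T'\to T$ by (F1) or (F3). Each of the two composites differs from the identity by an endomorphism of the form $(0,0,n)$ or $(0,n,0)$. Such an endomorphism, say of $T$, has square zero:

- In the first case $ny=0$ and $n^*\delta=0$. So $n=yt$ and $n^2=nyt=0$.
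- In the second case $nx=0$ and $yn=0$. So $n=ty$ and $n^2=tyn=0$.

Both composites are therefore invertible, and so is $(a,b,c)$.

For part 3, extend the pair $(1,1)$ by (F1) or (F3) and apply part 2. ∎

## 4. From extriangles to right triangles

**Proposition 2.** *Let $(\mathbb E,\Delta)$ satisfy* (E1)–(E4)*. Suppose that for each $A$ we are given a member*
$$
U_A=(A\to0\to\Sigma A,\ \delta_A)
$$
*of $\Delta$. Then the rule*
$$
(\Sigma a)^*\delta_{A'}=a_*\delta_A\qquad(a\colon A\to A') \tag{S}
$$
*defines an endofunctor $\Sigma$, and $z\mapsto z^*\delta_A$ is an isomorphism $\mathbb E_\Sigma\cong\mathbb E$. Under this isomorphism, $\Delta$ is a right triangulation and $\Sigma$ is a right semi-equivalence.*

*Proof.* **Step 1: the shift.** We claim that the two homomorphisms
$$
\mathcal C(X,\Sigma A)\to\mathbb E(X,A),\ \ z\mapsto z^*\delta_A,
\qquad
\mathcal C(A,X)\to\mathbb E(\Sigma A,X),\ \ a\mapsto a_*\delta_A
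$$
are bijective. The first is injective by Lemma 1(1), because the middle object of $U_A$ is zero. Given $\delta\in\mathbb E(X,A)$, take $T\in\Delta$ ending in $\delta$. By (F1) there is a morphism $(1,0,z)\colon T\to U_A$, so $\delta=z^*\delta_A$. The second map is bijective by the dual argument, since (E1)–(E3) are self-dual.

Thus (S) defines additive bijections $\mathcal C(A,A')\to\mathcal C(\Sigma A,\Sigma A')$ that preserve identities. Moreover,
$$
a_*z^*\delta_A=z^*a_*\delta_A=((\Sigma a)z)^*\delta_{A'}.
$$
Taking $z$ of the form $\Sigma a_0$ shows that $\Sigma$ preserves composition, so it is a fully faithful functor. The same identity shows that $z\mapsto z^*\delta_A$ is natural in $A$, and naturality in $X$ is clear. From now on we identify $\mathbb E$ with $\mathbb E_\Sigma$, so that $\delta_A=1_{\Sigma A}$.

**Step 2: closure under isomorphisms.** Let $\varphi=(a,b,c)\colon T\to T'$ be an isomorphism with $T\in\Delta$. Choose $T''\in\Delta$ with the same last entry as $T'$. By (F3) there is a morphism $\psi=(a,b'',c)\colon T\to T''$, and it is invertible by Lemma 1(2). The isomorphism $\varphi\psi^{-1}\colon T''\to T'$ is the identity at both ends, so $T'\in\Delta$ by (E1).

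**Step 3: cones and rotation together.** Let $f\colon A\to B$ be any map. Write $i_A,i_B,p_A,p_B$ for the inclusions and projections of $A\oplus B$, and put
$$
\gamma=i_A+i_Bf,\qquad q=p_B-fp_A.
$$
The following two sequences lie in $\Delta$:
$$
(A\xrightarrow{\gamma}A\oplus B\xrightarrow{q}B,\ 0)\cong J_A\oplus I_B,
\qquad
(A\oplus B\xrightarrow{p_B}B\xrightarrow{0}\Sigma A,\ \Sigma i_A)\cong U_A\oplus J_B.
$$
Apply (E4) to them. Since $p_B\gamma=f$ and $qi_A=-f$, we obtain
$$
(f,y,z)\in\Delta\qquad\text{and}\qquad(d,e,-\Sigma f)\in\Delta.
$$
The first and last equations of (O) read
$$
dq=yp_B,\qquad(\Sigma i_A)e=(\Sigma\gamma)z.
$$
Precomposing the first with $i_B$ gives $d=y$. Postcomposing the second with $\Sigma p_A$ gives $e=z$. Hence both $(f,y,z)$ and $\rho(f,y,z)$ lie in $\Delta$.

This completes (R1). By Lemma 1(3), every member starting with $f$ is isomorphic to $(f,y,z)$, so (R2) follows as well.

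**Step 4: the remaining axioms.** (R3) is (F1). The only difference between (R4) and (E4) is that in (R4) the member starting with $gf$ is prescribed. Lemma 1(3) gives an isomorphism $(1,1,c)$ from the member supplied by (E4) to the prescribed one. Replacing $d,e$ by $cd,ec^{-1}$ gives the required octahedron.

**Step 5: extensions.** Consider a member $(\Sigma A\to Y\to\Sigma C,\ w)$. By fullness, $w=-\Sigma z$ for some $z\colon C\to\Sigma A$. Choose $T=(A\to B\to C,\ z)$ in $\Delta$. Then $\rho^3T\in\Delta$ also ends in $w$, so $Y\cong\Sigma B$ by (E1). ∎

## 5. From right triangles to extriangles

**Proposition 3.** *If $\Delta$ is a right triangulation whose shift $\Sigma$ is a right semi-equivalence, then $(\mathbb E_\Sigma,\Delta)$ is an extriangulated structure.*

*Proof.* **Step 1: (E3).** Let $\rho$ act on morphisms by $(a,b,c)\mapsto(b,c,\Sigma a)$. The three equations for $(b,c,\Sigma a)\colon\rho T\to\rho T'$ are (2), (3), and the image of (1) under $-\Sigma$. Since $\Sigma$ is fully faithful, $\rho$ is therefore a fully faithful endofunctor of the category of sequences.

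Consequently, (F1) for $\rho T,\rho T'$ gives (F2) for $T,T'$, and (F1) for $\rho^2T,\rho^2T'$ gives (F3) for $T,T'$. In particular, Lemma 1 applies.

**Step 2: if $\rho T\in\Delta$, then $T\in\Delta$.** Choose $T'\in\Delta$ with the same first map $x$ as $T$. Then $\rho^3T$ and $\rho^3T'$ both lie in $\Delta$ and start with $-\Sigma x$, so they are isomorphic. As $\rho$ is fully faithful, $T\cong T'$.

**Step 3: (E1).** Given $z\colon C\to\Sigma A$, choose a member
$$
C\xrightarrow{z}\Sigma A\to Y\to\Sigma C
$$
of $\Delta$. Its rotation exhibits $Y$ as an extension of $\Sigma C$ by $\Sigma A$, so we may take $Y=\Sigma B$. By fullness the member has the form $(z,-\Sigma x,-\Sigma y)=\rho^2(x,y,z)$. Hence $(x,y,z)\in\Delta$ by Step 2. Lemma 1(3) and (R1) give the rest of (E1).

**Step 4: (E2).** We have $I_X\in\Delta$ and $J_X\cong\rho I_X\in\Delta$. The class of all finite direct sums of members of $\Delta$ satisfies (F1) and (F3), since one can fill in each matrix entry separately. Apply Lemma 1(3) to this class. It shows that a direct sum of members is isomorphic to a member with the same first map, which exists by (R1). So the sum lies in $\Delta$.

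**Step 5: the octahedral axioms.** (E4) follows at once from (R1) and (R4).

For (E4$^{\rm op}$), let $(k,u,\delta),(l,v,\varepsilon)\in\Delta$ with $vu$ defined. By Step 3 there is a member $(d,e,\delta l)$. Apply (R4) to
$$
(l,v,\varepsilon),\qquad
\rho^2(k,u,\delta)=(\delta,-\Sigma k,-\Sigma u),\qquad
\rho^2(d,e,\delta l)=(\delta l,-\Sigma d,-\Sigma e).
$$
By fullness, we may write the resulting octahedron as $(-\eta,\Sigma h,-\Sigma(vu))$. By faithfulness, the four equations (O) become
$$
\eta v=(\Sigma d)\delta,\qquad hd=k,\qquad(\Sigma e)\eta=\varepsilon,\qquad uh=le.
$$
These are the four equations of (E4$^{\rm op}$). Finally, $(1,-1,1)$ is an isomorphism from the octahedron to $\rho^2(h,vu,\eta)$. So $(h,vu,\eta)\in\Delta$ by Step 2. ∎

## 6. Proof of the theorems

*Proof of Theorem A.* Proposition 2 gives (b)⇒(d). Clearly (d) implies (a) and (c). Applying (R1) to $A\to0$ gives (c)⇒(b).

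For (a)⇒(b), identify $\mathbb E$ with $\mathbb E_\Sigma$ and take an extriangle
$$
T=(A\xrightarrow{x}M\xrightarrow{y}\Sigma A,\ 1_{\Sigma A}).
$$
By (F1) there are morphisms $(0,1,y)\colon I_M\to T$ and $(x,1,0)\colon T\to J_M$. Equation (3) for these gives $y=0$ and $\Sigma x=0$, and hence $x=0$. So $(1,0,1)$ is an endomorphism of $T$. It is invertible by Lemma 1(2), which forces $M=0$.

It remains to compare the two forms of (b). Suppose every $A\to0$ is an inflation. Since $0$ is injective, there are enough injectives. Any injective $Q$ is zero, because $\mathcal C(Q,Q)\cong\mathbb E(\Sigma Q,Q)=0$ by Step 1 of Proposition 2. The converse is immediate. ∎

*Proof of Theorem B.* Proposition 3 gives (i)⇒(ii). For (ii)⇒(iii), take $\delta_{(x,y,z)}=z$.

Assume (iii). The sequence $V_A=(A\to0\to\Sigma A,\ 1)$ is isomorphic to $\rho^2I_A$, so it is a right triangle. Put $\delta_A=\delta_{V_A}$. Naturality for the morphisms $(a,0,\Sigma a)\colon V_A\to V_{A'}$ is exactly equation (S). Thus $\Sigma$ is the functor that Proposition 2 constructs from these $\delta_A$.

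It follows that $\Sigma$ is fully faithful and that its essential image is closed under extensions in the extriangulated structure. The first two maps of any right triangle belong to an extriangle, so $\Sigma$ is a right semi-equivalence. ∎

Proposition 2 does not use (E4$^{\rm op}$), while Proposition 3 proves it for the same class $\Delta$. This gives the following by-product.

**Corollary 4.** *If every morphism $A\to0$ is an inflation, then* (ET4)$^{\rm op}$ *follows from the other axioms of an extriangulated category.*

For comparison, [KLW] proves that (ET4) is self-dual under the assumption that both inflations and deflations are closed under composition.

## 7. What happens without naturality

This section is not needed for the proofs above. It shows that, without naturality, fullness is the only part of (i) that can fail.

**Proposition 5.** *Suppose that $(\Sigma,\Delta)$ induces an extriangulated structure, not necessarily naturally. Then $\Sigma$ is faithful and its essential image is closed under extensions. On objects, it agrees with a right semi-equivalence whose right triangles are the extriangles.*

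*Proof.* Apply Proposition 2 to the extriangles attached to the $V_A$. This gives every assertion except faithfulness.

Suppose $\Sigma x=0$, and take $(x,y,z)\in\Delta$. By rotation there are extriangles $T_1=(y,z,\delta_1)$ and $T_2=(z,0,\delta_2)$. By (F2) there is a morphism $(s,1,0)\colon J_{\Sigma A}\to T_2$, so $zs=1$. By (F1) there is a morphism $(0,s,zs)\colon I_{\Sigma A}\to T_1$, so $\delta_1=0$. Thus $T_1$ splits and $y$ is monic. Finally, (R3) gives a morphism $(1,x,0)\colon J_A\to(x,y,z)$, so $yx=0$. Hence $x=0$. ∎

**Example 6.** We use the standard triangulation of finite-dimensional vector spaces over a field. Its shift is the identity, and its distinguished triangles are the cyclically exact ones.

Let $K=\mathbb Q(t)$, and let $\sigma\colon K\to K$ be the field endomorphism $t\mapsto t^2$. Let $\mathcal C$ be the category of the spaces $K^n$ and matrices. Let $\Sigma$ fix objects and apply $\sigma$ to matrix entries. It preserves ranks, and hence exactness, but it is not full.

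Let $\Delta$ consist of those $(x,y,z)$ for which
$$
A\xrightarrow{x}B\xrightarrow{y}C\xrightarrow{z}\Sigma A\xrightarrow{\Sigma x}\Sigma B
$$
is exact at the three inner terms. This is a right triangulation:

- **(R1).** Given $x$, take $C\cong\operatorname{coker}x\oplus\ker\Sigma x$. The other two conditions are clear.
- **(R2).** This holds because $\Sigma$ preserves exactness.
- **(R3).** Given $a,b$ with $bx=x'a$, define $c$ on $\operatorname{im}y$ by $cy=y'b$. This is well defined because $y'bx=0$. On a complement of $\operatorname{im}y$, define $c$ by lifting $(\Sigma a)z$ through $z'$. This is possible because $(\Sigma x')(\Sigma a)z=0$.
- **(R4).** By (R3) and the five lemma, it suffices to give one octahedron for each isomorphism class of composable pairs $(f,g)$. In suitable bases, $f$ and $g$ have entries $0$ and $1$. Take three triangles and an octahedron for them over $\mathbb Q$, and extend scalars to $K$. Since $\sigma$ fixes every entry, the result is an octahedron in $\Delta$.

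For $(x,y,z)\in\Delta$ we have
$$
\dim\operatorname{coker}y=\dim\ker\Sigma x=\dim\ker x.
$$
So there is a map $z'\colon C\to A$ with kernel $\operatorname{im}y$ and image $\ker x$. Then $(x,y,z')$ is distinguished in the standard triangulation of $\mathcal C$, which is an extriangulated structure by Proposition 3. Thus $\Delta$ induces an extriangulated structure in the sense of [T, Definition 3.9], although $\Sigma$ is not full.
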